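\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\cI}{\mathcal{I}}

\title{The thickness of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that whenever $np\to\infty$, the least number of planar graphs needed to cover the edges of $G(n,p)$ is with high probability
$(1+o(1))\max\{\frac13,\frac{\log(1/p)}{\log n}\}\frac{np}2$.
This determines the asymptotic thickness of the random graph throughout the gap between the sparse case, studied by Cooper in 1992, and the dense case. For $np=n^{o(1)}$ we also find the second-order term, which shows that thickness and arboricity separate when $np$ passes $\log n/\log\log n$. The main step is a coupling of $G(n,p)$ with a union of randomly placed planar graphs.
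\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{thickness} $\theta(G)$ of a graph $G$, introduced by Tutte~\cite{Tutte} in 1963, is the least number of planar graphs whose union is $G$. We refer to these planar graphs as \emph{layers}. Every forest is planar, and by Euler's formula a planar graph has at most three times as many edges as vertices. Hence
\begin{equation}\label{eq:trivial}
 \frac{e(G)}{3v(G)}\le\theta(G)\le a(G)\,,
\end{equation}
where the \emph{arboricity} $a(G)$ is the least number of forests whose union is $G$. For complete graphs the lower bound is asymptotically correct, as $\theta(K_n)=\lfloor (n+7)/6\rfloor$ for $n\ne9,10$ by work of Beineke and Harary~\cite{BH} and of Alekseev and Gon\v cakov~\cite{AG}. In general, computing the thickness is NP-hard~\cite{Mansfield}.

The study of this parameter in the binomial random graph $G(n,p)$ was begun by Cooper~\cite{Cooper} in 1992. The basic question is the following.

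\begin{problem}\label{prob}
Determine the asymptotic thickness of $G(n,p)$ for all $p=p(n)$ with $np\to\infty$.
\end{problem}

Mutzel, Odenthal and Scharbrodt~\cite{MOS} survey the literature on thickness. We describe the results which bear on Problem~\ref{prob}. As usual, an event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

Cooper related the thickness of $G(n,p)$ to its arboricity when $p$ is suitably small, and thereby identified a range in which the thickness is approximately $np/2$. The arboricity is now very well understood: Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} showed that if $np\to\infty$, then whp it is within $2$ of the number of edges divided by $n-1$. At the other extreme, for constant $p$ the value $(1+o(1))np/6$ can be deduced from the packing theorem of Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT}. So each bound in~\eqref{eq:trivial} is attained at one end of the range of $p$. For $p=n^{-\alpha}$ with $1/3<\alpha<1$, to our knowledge, the asymptotic value was not known.

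There is more information about a single layer. Bollob\'as and Frieze~\cite{BF} showed that spanning triangulations appear at $p=n^{-1/3+o(1)}$, and Fern\'andez, Sieger and Tait~\cite{FST} studied the corresponding question for planar graphs of given girth. Another measure of non-planarity, the genus, was determined for $G(n,p)$ by Archdeacon and Grable~\cite{ArGr} and by R\"odl and Thomas~\cite{RT}. It is governed by the length of the shortest cycle through a typical edge. Consequently, the ratio of the genus to the number of edges is a step function of $\alpha$.

\bigskip

Our main result solves Problem~\ref{prob}. It shows that the thickness has no such steps, and passes from one bound in~\eqref{eq:trivial} to the other linearly in the exponent.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every $p=p(n)\in(0,1]$. If
\[
 d=np\qquad\text{and}\qquad \alpha=\max\Big\{\frac13,\frac{\log(1/p)}{\log n}\Big\}\,,
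\]
then whp
\[
 \theta\big(G(n,p)\big)=\frac{\alpha d}{2}\pm C\Big(1+\sqrt d+\frac{d}{\log n}\Big)\,.
\]
\end{theorem}

Together with Lemma~\ref{lem:first} below, this also shows that for $d\to\infty$ the largest planar subgraph of $G(n,p)$ whp has $(1+o(1))n/\alpha$ edges. Thus almost all layers of an optimal decomposition are asymptotically as large as possible.

When $d$ is very small, the error $\sqrt d$ hides the difference between thickness and arboricity. Our second result removes it.

\begin{theorem}\label{thm:sparse}
If $d=np\to\infty$ and $d=n^{o(1)}$, then whp
\[
 \theta\big(G(n,p)\big)=\frac d2-(1+o(1))\frac{d\log d}{2\log n}\pm3\,.
\]
\end{theorem}

In view of~\cite{GPS}, the difference $a(G(n,p))-\theta(G(n,p))$ is therefore whp bounded if and only if $d=O(\log n/\log\log n)$.

\section{Outline of the proof}\label{sec:outline}

The lower bounds come from a first moment calculation, as in~\cite{BF,FST}. For the upper bound in Theorem~\ref{thm:main}, the obvious plan is to find a planar subgraph with about $n/\alpha$ edges, delete it, and repeat. The difficulty is that each layer has to be found close to the threshold for its existence, in a graph which is no longer a binomial random graph. Known packing results do not seem to cover this situation. For example, the host graph in~\cite{KKOT} is dense, and the graphs packed into sparse random graphs in~\cite{FS} are trees.

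We therefore reverse the order, and build the random graph out of its layers.
\begin{itemize}
\item Start from a binomial random graph of constant average degree, and proceed in rounds.
\item In each round add a uniformly random copy of a suitable planar graph $H$, ignoring any collisions with the edges already present.
\item Then add and delete a few edges, so that the result is distributed exactly as a slightly denser binomial random graph.
\end{itemize}
Random placement in rounds, with collisions tolerated and the resulting defects repaired afterwards, was used by B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} to pack trees into complete graphs. In our case the defects are the edges added in the third step, and we cover them by forests at the end.

To control the third step we bound the second moment of the likelihood ratio between the graph with a planted copy of $H$ and the binomial random graph. Such comparisons are familiar from contiguity~\cite{Janson}, and the expansion over common subgraphs of two copies is of the kind used by Riordan~\cite{Riordan}. Our second moment can be exponentially large, so contiguity is not available. We use Marton's sequential coupling~\cite{Marton} instead. It would not be enough to know that few edges are added, because these could be concentrated on a small vertex set. We show that the probabilities with which they are added have small $\ell_2$-norm, and this bounds their arboricity.

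It remains to choose $H$. For every $\rho\in[1,3]$ we need a planar graph with about $\rho n$ edges in which no subgraph is too dense. We obtain it from the triangular lattice by keeping edges in evenly spaced columns.

Theorem~\ref{thm:sparse} needs a separate argument, since for very small $d$ the third step may destroy most cycles of the layers. Table~\ref{tab} shows how the pieces fit together.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\hline
\multicolumn{3}{|c|}{Theorem~\ref{thm:main} (Section~\ref{sec:main})}\\
\hline
$\Uparrow$&&$\Uparrow$\\
\cline{1-1}\cline{3-3}
\multicolumn{1}{|c|}{Covering: Lemma~\ref{lem:cover} (Section~\ref{sec:cover})}&&
\multicolumn{1}{|c|}{Layers: Lemma~\ref{lem:layer} (Section~\ref{sec:layer})}\\
\cline{1-1}\cline{3-3}
$\Uparrow$&&\\
\cline{1-1}
\multicolumn{1}{|c|}{Planting: Lemma~\ref{lem:plant} (Section~\ref{sec:plant})}&&\\
\multicolumn{1}{|c|}{Coupling: Lemma~\ref{lem:couple} (Section~\ref{sec:couple})}&&\\
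\cline{1-1}\\
\end{tabular}
\caption{The structure of the proof. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}.}
\label{tab}
\end{table}

\section{Proof of the main theorem (Theorem~\ref{thm:main})}\label{sec:main}

Throughout the paper $N=\binom n2$. The next definition measures the tendency of two random copies of a graph to share connected pieces larger than an edge.

\begin{definition}[Overlap weight]
Let $\emb(F,H)$ be the number of injective homomorphisms from $F$ to $H$. For a graph $H$ on $n$ vertices and $0<p<1$, set
\[
 \sigma(H,p)=\sum_F\emb(F,H)\Big(\frac8n\Big)^{v(F)}\Big(\frac2p\Big)^{e(F)}\,,
\]
where $F$ runs over all connected subgraphs of $H$ with at least two edges.
\end{definition}

The upper bound rests on two lemmas. By the first, graphs of small overlap weight cover almost all of a random graph. The second supplies planar graphs of this kind.

\begin{lemma}[Covering lemma]\label{lem:cover}
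There is a constant $C$ such that the following holds for large $n$. Let $0\le t\le n$, and let $H_1,\dots,H_t$ be graphs on $n$ vertices with at most $3n$ edges each. Let $p_0\ge100/n$, and for $k\in[t]$ set
\[
 p_k=p_{k-1}+(1-p_{k-1})\frac{e(H_k)}N\qquad\text{and}\qquad\sigma_k=\sigma(H_k,p_{k-1})\,.
\]
Suppose that $p_t\le1/2$ and that $\sigma_k\le n$ for all $k$. Then with probability at least $1-Cn^{-1/2}$ the edges of $G(n,p_t)$ can be covered by copies of $H_1,\dots,H_t$ in $K_n$ together with at most
\begin{equation}\label{eq:forests}
 C\bigg(np_0+\log(np_t)+\sum_{k=1}^t\Big(\frac1{\sqrt{np_{k-1}}}+\sqrt{p_{k-1}(\sigma_k+\log n)}\Big)\bigg)
\end{equation}
forests.
\end{lemma}

Set $L=10^5$ and
\[
 \rho(p)=\min\Big\{3,\frac{\log n}{\log(L/p)}\Big\}\,.
\]
Note that $\rho(p)\ge1$ when $p\ge L/n$.

\begin{lemma}[Layer lemma]\label{lem:layer}
For large $n$ and $L/n\le p\le1/2$ there is a planar graph $H(p)$ on $n$ vertices with at least $\rho(p)n-O(\sqrt n)$ edges such that $\sigma(H(p),p)\le n$ and
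\[
 p\,\sigma\big(H(p),p\big)=O\Big(\frac1{np}+\frac1{\log^2n}\Big)\,.
\]
The implicit constants are absolute.
\end{lemma}

The lower bound uses the following standard estimate.

\begin{lemma}\label{lem:first}
Let $p=p(n)<1$. Whp every planar subgraph of $G(n,p)$ has at most $n(\log n+4)/\log(1/p)$ edges.
\end{lemma}

\begin{proof}
For large $n$ there are at most $28^nn!$ planar graphs on $[n]$, by~\cite{GN}. Each of those with more than the stated number of edges is contained in $G(n,p)$ with probability at most $n^{-n}\ee^{-4n}$. Since $28<\ee^4$, a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound for $L/n\le p\le n^{-1/4}$. Set $p_0=L/n$, and recursively let $H_k=H(p_{k-1})$ and define $p_k$ as in Lemma~\ref{lem:cover}. Let $t$ be the first index with $p_t\ge p$, and write $d_k=np_k$. For $k\in[t]$ we have
\begin{equation}\label{eq:step}
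 d_k-d_{k-1}=(1-p_{k-1})\frac{2e(H_k)}{n-1}\ge\big(1-O(n^{-1/4})\big)\,2\rho(p_{k-1})\,.
\end{equation}
In particular $1\le d_k-d_{k-1}\le7$. Hence $t\le d$, $d_t\le d+7$ and $d_{k-1}\ge k$.

If $d_{k-1}\le x\le d_k$, then $p_{k-1}\ge x/(2n)$, and so
\[
 \frac1{\rho(p_{k-1})}\le\alpha+\frac{\log(2Ld/x)}{\log n}\,.
\]
Dividing~\eqref{eq:step} by $2\rho(p_{k-1})$ and summing over $k$, we get
\[
 t\le\frac{1+O(n^{-1/4})}2\int_0^{d+7}\Big(\alpha+\frac{\log(2Ld/x)}{\log n}\Big)\,\mathrm dx
 =\frac{\alpha d}2+O\Big(1+\frac d{\log n}\Big)\,.
\]
By Lemma~\ref{lem:layer}, the hypotheses of Lemma~\ref{lem:cover} hold, and the $k$-th summand in~\eqref{eq:forests} is $O(k^{-1/2}+1/\log n)$. So the number of forests is $O(\sqrt d+d/\log n)$. The forests and the graphs $H_k$ are planar, and $G(n,p)$ can be realised as a subgraph of $G(n,p_t)$. We conclude that
\begin{equation}\label{eq:upper}
 \theta\big(G(n,p)\big)\le\frac{\alpha d}2+O\Big(\sqrt d+\frac d{\log n}\Big)\quad\text{with probability }1-O(n^{-1/2})\,.
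\end{equation}

Now let $p>n^{-1/4}$. Colour the edges of $G(n,p)$ uniformly at random with $q=\lceil pn^{1/4}\rceil$ colours. Each colour class is distributed as $G(n,p/q)$, where $\frac12n^{-1/4}\le p/q\le n^{-1/4}$. By~\eqref{eq:upper} and a union bound, whp every class has thickness at most $(1/6+O(1/\log n))d/q$. Summing over the classes gives the upper bound.

If $p<L/n$, then $\alpha d=O(1)$, and whp $\theta(G(n,p))=O(1)$ by~\eqref{eq:upper} and monotonicity. So both bounds hold in this case.

Finally, let $p\ge L/n$. By Chebyshev's inequality, whp $G(n,p)$ has at least $(d/2-\sqrt d)n$ edges. Euler's formula and Lemma~\ref{lem:first} then give
\[
 \theta\big(G(n,p)\big)\ge\Big(\frac d2-\sqrt d\Big)\max\Big\{\frac13,\frac{\log(1/p)}{\log n+4}\Big\}
 \ge\frac{\alpha d}2-\sqrt d-\frac{2d}{\log n}\,.\qedhere
\]
\end{proof}

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Basic notation}
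Logarithms are natural, and $n$ is always assumed to be large. We write $a=b\pm c$ for $|a-b|\le c$, $\{x\}$ for the fractional part of a real number $x$, and $(n)_v=n(n-1)\cdots(n-v+1)$. For vertex sets $X,Y$ of a graph $G$, we let $e_G(X)$ be the number of edges inside $X$, and $e_G(X,Y)$ the number of pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. A \emph{random copy} of a graph on $[n]$ is its image under a uniformly random permutation of $[n]$.

\subsection{Forests and orientations}
If $e_G(A)\le x|A|$ for every vertex set $A$, then every subgraph of $G$ has a vertex of degree at most $2x$. It follows that $G$ is a union of at most $2x$ forests. In Section~\ref{sec:sparse} we need the following more precise consequence of Hall's theorem.

\begin{lemma}[Hakimi~\cite{Hakimi}]\label{lem:orient}
Let $G$ be a graph and let $c\colon V(G)\to\mathbb Z_{\ge0}$ satisfy $e_G(A)\le\sum_{v\in A}c(v)$ for all $A\subseteq V(G)$. Then $G$ has an orientation in which every vertex $v$ has out-degree at most $c(v)$.
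\end{lemma}

\subsection{Sparse regularity}
This tool is also used only in Section~\ref{sec:sparse}. A pair $(U,W)$ of disjoint vertex sets is \emph{$(\delta,p)$-regular} if all $X\subseteq U$ and $Y\subseteq W$ with $|X|\ge\delta|U|$ and $|Y|\ge\delta|W|$ satisfy
\[
 \frac{e(X,Y)}{|X||Y|}=\frac{e(U,W)}{|U||W|}\pm\delta p\,.
\]

\begin{lemma}[Kohayakawa, R\"odl; see~\cite{Koh}]\label{lem:reg}
For every $\delta>0$ there are $\eta>0$ and $M$ with the following property. Let $0<p\le1$, and let $G$ be a graph on $n\ge M$ vertices in which $e(X,Y)\le2p|X||Y|$ for all disjoint sets $X,Y$ of size at least $\eta n$. Then $V(G)$ has a partition $V_0,V_1,\dots,V_k$ with $1/\delta\le k\le M$, $|V_0|\le\delta n$ and $|V_1|=\dots=|V_k|$ such that at most $\delta k^2$ of the pairs $(V_a,V_b)$ with $1\le a<b\le k$ are not $(\delta,p)$-regular.
\end{lemma}

\subsection{Probabilistic tools}
Let $X$ be a sum of independent random variables with values in $[0,2]$, and let $\mu\ge\Exp X$. The Chernoff bound (see~\cite[Chapter~2]{JLR}) gives
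\begin{equation}\label{eq:chernoff}
 \Prob\big[|X-\Exp X|\ge u\big]\le2\exp\big(-u^2/(6\mu)\big)\qquad\text{for }0\le u\le\mu\,.
\end{equation}

\begin{lemma}\label{lem:small}
Let $d=np\ge2$. With probability $1-O(1/n)$, every set $A$ of at most $n/d^3$ vertices spans at most $3|A|$ edges of $G(n,p)$.
\end{lemma}

\begin{proof}
The probability of failure is at most
\[
 \sum_{1\le a\le n/d^3}\Big(\frac{\ee n}a\Big)^a\Big(\frac{\ee ap}6\Big)^{3a}
 =\sum_{1\le a\le n/d^3}\Big(\frac{\ee^4d^3a^2}{216n^2}\Big)^a
 \le\sum_{a=1}^n\Big(\frac a{3n}\Big)^a=O(1/n)\,.\qedhere
\]
\end{proof}

\section{Covering via rounds of random placements}\label{sec:cover}

In this section we derive Lemma~\ref{lem:cover} from two lemmas which describe a single round. For a random graph $Y$ on $[n]$ and $0<p<1$, let
\[
 M_p(Y)=\sum_G\frac{\Prob[Y=G]^2}{\Prob[G(n,p)=G]}\,,
\]
where $G$ runs over all graphs on $[n]$. We enumerate the edges of $K_n$ as $e_1,\dots,e_N$.

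\begin{lemma}[Planting lemma]\label{lem:plant}
Let $100/n\le p\le1/2$, and let $H$ be a graph on $[n]$ with $e(H)\le3n$ and $\sigma(H,p)\le n$. Let $Y$ be the union of $G(n,p)$ and an independent random copy of $H$, and set $p^+=p+(1-p)e(H)/N$. Then
\[
 \log M_{p^+}(Y)\le2\sigma(H,p)+O\Big(\frac1{np^2}+\log n\Big)\,,
\]
with an absolute implicit constant.
\end{lemma}

\begin{lemma}[Coupling lemma]\label{lem:couple}
Let $0<p\le1/2$ and let $Y$ be a random graph on $[n]$. Let $U_1,\dots,U_N$ be uniform on $(0,1)$, independent of each other and of $Y$. Then there are numbers $a_1,\dots,a_N\in[0,1]$ determined by $Y$, and a graph $G$ determined by $Y,U_1,\dots,U_N$, such that
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{c:law} $G$ is distributed as $G(n,p)$,
\item\label{c:new} if $e_j\in E(G)\setminus E(Y)$, then $U_j\le a_j$, and
\item\label{c:norm} with probability at least $1-n^{-2}$ we have $\sum_ja_j^2\le16p\big(\log M_p(Y)+6\log n\big)$.
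\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take random copies $H_1^*,\dots,H_t^*$ of $H_1,\dots,H_t$, and uniform variables $U_{k,j}\in(0,1)$ for $0\le k\le t$ and $j\in[N]$, all mutually independent. Set $a_{0,j}=p_0$ for all $j$, and let $G_0$ consist of the edges $e_j$ with $U_{0,j}\le p_0$.

In round $k\in[t]$ we set $Y_k=G_{k-1}\cup H_k^*$ and apply Lemma~\ref{lem:couple} to $Y_k$, $p_k$ and $(U_{k,j})_j$. This gives a graph $G_k$ and a vector $a_k=(a_{k,j})_j$. The graph $G_k$ is distributed as $G(n,p_k)$ and is independent of the randomness used in later rounds. By~\ref{c:new} and induction,
\begin{equation}\label{eq:union}
 E(G_t)\subseteq\bigcup_{k=1}^tE(H_k^*)\ \cup\ \bigcup_{k=0}^t\{e_j\colon U_{k,j}\le a_{k,j}\}\,.
\end{equation}

Define the deterministic numbers $b_0=np_0$ and $b_k=4\sqrt{p_k(\log M_{p_k}(Y_k)+6\log n)}$ for $k\in[t]$, and let $b=\sum_{k=0}^tb_k$. Since $p_k\le2p_{k-1}$, Lemma~\ref{lem:plant} gives
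\begin{equation}\label{eq:bk}
 b_k=O\Big(\frac1{\sqrt{np_{k-1}}}+\sqrt{p_{k-1}(\sigma_k+\log n)}\Big)\qquad\text{for }k\in[t]\,.
\end{equation}
Let $R_k$ be the graph with edge set $\{e_j\colon U_{k,j}\le a_{k,j}\}$ if $\|a_k\|_2\le b_k$, and the empty graph otherwise. Set $R=R_0\cup\dots\cup R_t$. By~\ref{c:norm} and~\eqref{eq:union}, with probability at least $1-1/n$ every edge of $G_t$ which lies in no $H_k^*$ belongs to $R$.

Fix $A\subseteq[n]$, and condition on all randomness of rounds $0,\dots,k-1$ and on $H_k^*$. This determines $a_k$, and the edges of $R_k$ are now independent. By the Cauchy--Schwarz inequality, the conditional expectation of $e_{R_k}(A)$ is at most $b_k|A|$. Hence the conditional expectation of $\exp(e_{R_k}(A))$ is at most $\exp((\ee-1)b_k|A|)$. Applying this for $k=t,t-1,\dots,0$ yields $\Exp\exp(e_R(A))\le\exp(2b|A|)$. Writing $D=np_t$, we obtain
\[
 \Prob\big[e_R(A)\ge(2b+6\log D+2)|A|\big]\le(\ee^2D^6)^{-|A|}\,.
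\]
For $s\ge n/D^3$ there are at most $(\ee D^3)^s$ sets of size $s$, and
\[
 \sum_{s\ge\max\{1,n/D^3\}}(\ee D^3)^{-s}=O(n^{-1/2})\,,
\]
as one sees by treating the cases $D^3\ge\sqrt n$ and $D^3<\sqrt n$ separately. For smaller sets we apply Lemma~\ref{lem:small} to $G_t$. Thus with probability $1-O(n^{-1/2})$ every set $A$ spans at most $(2b+6\log D+3)|A|$ edges of $R\cap G_t$. In this case $R\cap G_t$ is a union of $O(b+\log D)$ forests, and the lemma follows from~\eqref{eq:bk}.
\end{proof}

\section{Proof of the Coupling Lemma}\label{sec:couple}

Let $\pi_j$ be the conditional probability that $e_j\in E(Y)$, given $E(Y)\cap\{e_1,\dots,e_{j-1}\}$. We define $G$ by Marton's coupling~\cite{Marton}.
\begin{itemize}
\item If $\pi_j\le p$, set $a_j=(p-\pi_j)/(1-\pi_j)$, and put $e_j$ into $G$ if $e_j\in E(Y)$ or $U_j\le a_j$.
\item If $\pi_j>p$, set $a_j=0$, and put $e_j$ into $G$ if $e_j\in E(Y)$ and $U_j\le p/\pi_j$.
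\end{itemize}
Given $E(Y)\cap\{e_1,\dots,e_{j-1}\}$ and $U_1,\dots,U_{j-1}$, the edge $e_j$ lies in $G$ with probability exactly $p$. This proves~\ref{c:law}, and~\ref{c:new} holds by construction.

For~\ref{c:norm}, let $\Lambda_j=\pi_j/p$ if $e_j\in E(Y)$, and $\Lambda_j=(1-\pi_j)/(1-p)$ otherwise. Then $\Lambda=\prod_j\Lambda_j$ is the likelihood ratio of $Y$ with respect to $G(n,p)$, evaluated at $Y$. Hence $\Exp\Lambda=M_p(Y)$. Given $E(Y)\cap\{e_1,\dots,e_{j-1}\}$, the expectation of $\Lambda_j^{-1/2}$ is
\[
 \sqrt{\pi_jp}+\sqrt{(1-\pi_j)(1-p)}\le1-\tfrac12\big(\sqrt p-\sqrt{\pi_j}\big)^2\le\exp\Big(-\frac{a_j^2}{32p}\Big)\,.
\]
In the last step we used that if $\pi_j\le p$, then $a_j\le2(p-\pi_j)\le4\sqrt p\,(\sqrt p-\sqrt{\pi_j})$. Since $a_j$ is determined by the same conditioning, the random variable $Z=\Lambda^{-1/2}\exp\big(\sum_ja_j^2/(32p)\big)$ satisfies $\Exp Z\le1$. H\"older's inequality gives
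\[
 \Exp\exp\Big(\frac{\sum_ja_j^2}{48p}\Big)=\Exp\big[Z^{2/3}\Lambda^{1/3}\big]\le M_p(Y)^{1/3}\,,
\]
and~\ref{c:norm} follows from Markov's inequality.\qed

\section{Proof of the Planting Lemma}\label{sec:plant}

Write $h=e(H)$, $\tau=h/N$ and $\sigma=\sigma(H,p)$. Note that $\tau\le7/n\le p/10$ and $1-p^+=(1-p)(1-\tau)$. Therefore
\[
 \kappa:=\frac{(1-p)^2}{p^+(1-p^+)}=\frac{1-p}{p^+(1-\tau)}\le\frac1p\,.
\]

\subsection{Reduction to the overlap of two copies}
Given the random copy $H'$ of $H$, the edges of $Y$ are independent, and $e_j$ is present with probability $p^++(1-p)(\mathbf 1_{H'}(e_j)-\tau)$. For any $x,y\in[0,1]$ we have
\[
 \frac{xy}{p^+}+\frac{(1-x)(1-y)}{1-p^+}=1+\frac{(x-p^+)(y-p^+)}{p^+(1-p^+)}\,.
\]
So if $H''$ is a second, independent random copy of $H$, then
\[
 M_{p^+}(Y)=\Exp\prod_{j=1}^N(1+y_j)\,,\qquad\text{where }\ y_j=\kappa\big(\mathbf 1_{H'}(e_j)-\tau\big)\big(\mathbf 1_{H''}(e_j)-\tau\big)\,,
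\]
and all the factors are non-negative.

Let $X$ be the number of common edges of $H'$ and $H''$. Each common edge has $y_j=\kappa(1-\tau)^2\le\kappa$. Since $\sum_{j=1}^Ny_j=\kappa(X-h\tau)$, the sum of $y_j$ over the other edges of $K_n$ is at most $\kappa(2\tau X-h\tau)$. Using $1+y\le\ee^y$ for these other edges, we get
\begin{equation}\label{eq:reduce}
 M_{p^+}(Y)\le\ee^{-\kappa h\tau}\,\Exp(1+z)^X\,,\qquad\text{where }\ 1+z=(1+\kappa)\ee^{2\kappa\tau}\,.
\end{equation}
As $1+\kappa\le2/p$ and $\ee^{2\kappa\tau}-1\le4\tau/p$, we have
\begin{equation}\label{eq:z}
 0\le z\le\kappa+\frac{8\tau}{p^2}\le\frac2p\,.
\end{equation}

\subsection{Expansion over subgraphs}
By symmetry we may take $H'=H$. Then
\begin{equation}\label{eq:expand}
 \Exp(1+z)^X=\sum_Fz^{e(F)}\,\Prob[F\subseteq H'']=\sum_F\frac{z^{e(F)}\emb(F,H)}{(n)_{v(F)}}\,,
\end{equation}
where $F$ runs over the subgraphs of $H$ without isolated vertices, including the empty one. For $0\le v\le n$ we have
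\[
 \log\frac{(n)_v}{n^v}\ge n\int_0^{v/n}\log(1-x)\,\mathrm dx\ge-\frac{v^2}n\,.
\]
For $s\ge0$ define
\[
 W(s)=\sum_{F\text{ connected}}z^{e(F)}\emb(F,H)\Big(\frac{\ee^s}n\Big)^{v(F)}\,,
\]
where the sum is over connected subgraphs of $H$ with at least one edge.

Each $F$ in~\eqref{eq:expand} is determined by its set of components, and $\emb(F,H)$ is at most the product of the corresponding numbers for the components. Hence, for every $s\ge0$, the terms of~\eqref{eq:expand} with $v(F)=v$ sum to at most $\exp\big(W(s)-sv+v^2/n\big)$. We choose $s=2v/n\in[0,2]$. Since $W$ is convex and non-negative, the exponent is
\[
 W(s)-\frac{ns^2}4\le W(0)+\frac s2W(2)-\frac{ns^2}4\le W(0)+\frac{W(2)^2}{4n}\,.
\]
Summing over $v$ and using~\eqref{eq:reduce}, we obtain
\begin{equation}\label{eq:logM}
 \log M_{p^+}(Y)\le W(0)-\kappa h\tau+\frac{W(2)^2}{4n}+\log(n+1)\,.
\end{equation}

The single edges contribute $2zh^2\ee^{2s}/n^2\le zh\tau\ee^{2s}$ to $W(s)$. For $s\le2$ the remaining subgraphs contribute at most $\sigma$, by~\eqref{eq:z} and because $\ee^2<8$. Since $h\le3n$ and $\sigma\le n$, it follows from~\eqref{eq:z} that
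\[
 W(0)-\kappa h\tau\le\sigma+\frac{8h\tau^2}{p^2}=\sigma+O\Big(\frac1{np^2}\Big)
\]
and
\[
 \frac{W(2)^2}{4n}\le\frac{\sigma^2+(\ee^4zh\tau)^2}{2n}\le\frac\sigma2+O\Big(\frac1{np^2}\Big)\,.
\]
Substituting these bounds into~\eqref{eq:logM} proves Lemma~\ref{lem:plant}.\qed

\section{Balanced planar graphs}\label{sec:layer}

In this section we prove Lemma~\ref{lem:layer}. We first record two counting estimates for a graph $H$ of maximum degree at most $6$. A connected graph with $e$ edges is traced by a closed walk of length $2e$ starting at any of its vertices. Therefore:
\begin{enumerate}[label={\rm(E\arabic*)}]
\item\label{e:sub} Each vertex of $H$ lies in at most $36^e$ connected subgraphs with $e$ edges.
\end{enumerate}
Embedding along a spanning tree gives the second estimate.
\begin{enumerate}[label={\rm(E\arabic*)},resume]
\item\label{e:emb} A connected graph with $e$ edges has at most $6^e$ embeddings into $H$ in which the image of one given vertex is prescribed.
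\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Let $k=\lfloor\sqrt n\rfloor$ and $\rho=\lfloor k\rho(p)\rfloor/k$. Then $1\le\rho\le3$ and
\begin{equation}\label{eq:prho}
 p\ge Ln^{-1/\rho}\,.
\end{equation}
Set $\beta=\rho-1$ if $\rho\le2$, and $\beta=\rho-2$ otherwise. Define
\[
 B=\big\{j\in\{0,\dots,k-1\}\colon\lfloor\beta(j+1)\rfloor>\lfloor\beta j\rfloor\big\}
 \qquad\text{and}\qquad f(j)=1-\{\beta j\}\in(0,1]\,.
\]
Then $|B|=\beta k$, and for $s\ge0$ we have
\begin{equation}\label{eq:beatty}
 \big|B\cap\{j,\dots,j+s-1\}\big|\le\lfloor\beta(j+s)\rfloor-\lfloor\beta j\rfloor\le\beta s+1-f(j)\,.
\end{equation}
The reduced denominator $k'$ of $\beta$ divides $k$, and on $\{0,\dots,k-1\}$ the function $f$ takes each of the values $1/k',2/k',\dots,1$ equally often. Hence for every $\gamma>0$,
\begin{equation}\label{eq:rare}
 \big|\{j\in\{0,\dots,k-1\}\colon f(j)\le\gamma\}\big|\le\gamma k\,.
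\end{equation}

The graph $H=H(p)$ has vertices $(j,i)$ for $0\le i,j<k$, and $n-k^2$ further isolated vertices. We say that $(j,i)$ lies in \emph{column} $j$. Whenever both endpoints exist, $H$ has the following edges:
\begin{itemize}
\item all \emph{horizontal} edges $(j,i)(j+1,i)$;
\item if $\rho\le2$, the \emph{vertical} edges $(j,i)(j,i+1)$ with $j\in B$;
\item if $\rho>2$, all vertical edges, and the \emph{diagonal} edges $(j,i)(j+1,i+1)$ with $j\in B$.
\end{itemize}
This graph is planar, has maximum degree at most $6$, and has at least $(\rho k-1)(k-1)\ge\rho(p)n-O(\sqrt n)$ edges. For a graph $F$ let
\[
 \gamma(F)=\rho\big(v(F)-2\big)-\big(e(F)-1\big)\,.
\]
The next claim shows that $\gamma$ is positive on connected subgraphs with a cycle, and that it can be close to zero only near a small proportion of the columns.

\begin{claim}\label{cl:margin}
If $F\subseteq H$ is connected and contains a cycle, then $F$ meets a column $j$ with $f(j)\le\gamma(F)$.
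\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:margin}]
Write $v=v(F)$ and $e=e(F)$, and let $n_j$ be the number of vertices of $F$ in column $j$. For each $i\ge1$, split $\{j\colon n_j\ge i\}$ into maximal intervals. Let $\cI$ be the list of all these intervals, with repetitions. Then
\[
 \sum_{I\in\cI}|I|=v\qquad\text{and}\qquad\sum_{I\in\cI}(|I|-1)=\sum_j\min\{n_j,n_{j+1}\}\,.
\]
As $F$ is connected, the level $i=1$ gives a single interval $I_1$. Let $c=|I_1|$, and let $\cI'$ be the list of the remaining intervals. Since $F$ has a cycle, $c\ge2$ and some $n_j$ is at least $2$, so $\cI'$ is non-empty. The horizontal edges between two columns form a matching. Hence $F$ has at most $\sum_{I\in\cI}(|I|-1)$ horizontal edges.

Suppose first that $\rho\le2$. The number of vertical edges of $F$ is at most $\sum_{j\in B\cap I_1}(n_j-1)=\sum_{I\in\cI'}|B\cap I|$. By~\eqref{eq:beatty},
\[
 e\le c-1+\sum_{I\in\cI'}\big(\rho|I|-f(\min I)\big)=c-1+\rho(v-c)-\sum_{I\in\cI'}f(\min I)\,.
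\]
Thus $\gamma(F)\ge(\rho-1)(c-2)+\sum_{I\in\cI'}f(\min I)$, which proves the claim in this case.

Now suppose that $\rho>2$. Then $F$ has at most $v-c$ vertical edges. The diagonal edges between two columns also form a matching, so $F$ has at most $\sum_{I\in\cI}|B\cap(I\setminus\{\max I\})|$ of them. By~\eqref{eq:beatty},
\[
 e\le v-c+\sum_{I\in\cI}\big(|I|+\beta(|I|-1)-f(\min I)\big)=\rho v-c-\beta|\cI|-\sum_{I\in\cI}f(\min I)\,.
\]
Thus $\gamma(F)\ge(c-3)+\beta(|\cI|-2)+\sum_{I\in\cI}f(\min I)$, and we are done if $c\ge3$.

It remains to treat $\rho>2$ and $I_1=\{j,j+1\}$. If $j\in B$, then $f(j)\le\beta$ by~\eqref{eq:beatty}. As $F$ is outerplanar, $e\le2v-3$, and so $\gamma(F)\ge\beta(v-2)\ge f(j)$. If $j\notin B$, then $F$ is bipartite and planar. So $e\le2v-4$ and $\gamma(F)\ge1\ge f(j)$.
\end{proof}

We now bound $\sigma(H,p)$. Write $d=np\ge L$, and note that $36\cdot6\cdot8\cdot2=3456$. By~\ref{e:sub} and~\ref{e:emb}, trees contribute at most
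\begin{equation}\label{eq:trees}
 \sum_{e\ge2}n36^e\cdot n6^e\Big(\frac8n\Big)^{e+1}\Big(\frac2p\Big)^e=8n\sum_{e\ge2}\Big(\frac{3456}d\Big)^e\,.
\end{equation}
This is $O(n/d^2)$, and it is at most $n/2$.

Next fix $3\le v\le e$, and consider the connected subgraphs $F$ of $H$ with $v$ vertices and $e$ edges, if there are any. They all contain a cycle and have the same value $\gamma=\gamma(F)>0$. By Claim~\ref{cl:margin} and~\eqref{eq:rare}, there is a set of at most $\gamma n$ vertices which meets all of them. So there are at most $\gamma n36^e$ such subgraphs. The image of any embedding of $F$ into $H$ meets the same set, whence $\emb(F,H)\le\gamma n\cdot e\cdot6^e$. By~\eqref{eq:prho},
\[
 n^{2-v}p^{1-e}\le L^{1-e}n^{-\gamma/\rho}\le L^{1-e}n^{-\gamma/3}\,.
\]
The contribution of the pair $(v,e)$ to $p\,\sigma(H,p)$ is therefore at most
\[
 \gamma^2n^{-\gamma/3}\cdot Le\Big(\frac{3456}L\Big)^e\,.
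\]
We have $\gamma^2n^{-\gamma/3}\le5/\log^2n$ for all $\gamma>0$. Summing over $v\le e$ and then over $e$ shows that subgraphs with a cycle contribute $O(1/\log^2n)$ to $p\,\sigma(H,p)$, and hence $o(n)$ to $\sigma(H,p)$. Together with~\eqref{eq:trees}, this proves the lemma.
\end{proof}

\section{Very sparse random graphs (Proof of Theorem~\ref{thm:sparse})}\label{sec:sparse}

Let $G=G(n,p)$ and $V=[n]$, and set $\ell=\log n/\log d$. By assumption, both $d$ and $\ell$ tend to infinity. Whp $2e(G)=dn\pm n$, and so Lemma~\ref{lem:first} gives
\[
 \theta(G)\ge\Big(\frac d2-1\Big)\frac{\log n-\log d}{\log n+4}\ge\frac d2-1-(1+o(1))\frac d{2\ell}\,.
\]
It suffices to prove that for each fixed $\eps\in(0,\frac1{10})$, whp
\begin{equation}\label{eq:goal}
 \theta(G)\le\frac d2-(1-6\eps)\frac d{2\ell}+3\,.
\end{equation}
We first fill most of the layers with small planar graphs which have more edges than vertices. Then we distribute the remaining edges by means of an orientation.

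\subsection{Constants and properties of the host graph}
Set $r=\lceil1/\eps\rceil$ and $s=\lfloor(1-2\eps)d/2\rfloor$, and let $\delta>0$ be sufficiently small in terms of $\eps$. In this section implicit constants may depend on $\eps$ and $\delta$. Put each edge of $G$ independently into a \emph{reserve} $R$ with probability $\eps$, and let $G_0$ consist of the other edges. Whp $2e(G)=dn\pm n$, the conclusion of Lemma~\ref{lem:small} holds, and so do the following statements.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{p:upper} $e_G(X,Y)\le p|X||Y|+d^{2/3}n$ for all $X,Y\subseteq V$.
\item\label{p:deg} $\sum_{v\in V}|\deg_{G_0}(v)-(1-\eps)d|\le d^{2/3}n$.
\item\label{p:cut} Every set $S$ with $n/d^3\le|S|\le n/2$ satisfies
\[
 \sum_{v\in S}\deg_G(v)=d|S|\pm\frac{\eps d|S|}{10}\qquad\text{and}\qquad e_R(S,V\setminus S)\ge\frac{\eps d|S|}3\,.
\]
\item\label{p:large} Every subgraph of $G$ with more edges than vertices has at least $\ell/2$ vertices.
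\end{enumerate}
Indeed, \ref{p:upper} follows from~\eqref{eq:chernoff} and a union bound over $4^n$ pairs, and~\ref{p:deg} follows from Markov's inequality. By~\eqref{eq:chernoff}, a given set $S$ violates~\ref{p:cut} with probability $\exp(-\Omega(d|S|))$, while there are at most $(\ee d^3)^{|S|}$ sets of its size. Finally, a minimal graph with more edges than vertices consists of a path and two further edges, one at each end of the path. The expected number of these with at most $\ell/2$ vertices is at most $\sum_{v\le\ell/2}v^2n^vp^{v+1}\le\ell^3dn^{-1/2}=o(1)$, which gives~\ref{p:large}. From now on we fix $G$ and $R$ with all these properties.

\subsection{Spindles}
A \emph{spindle} is a connected bipartite planar graph $J$ of minimum degree at least $2$ with $e(J)=v(J)+r$. It satisfies $\sum_{v}(\deg_J(v)-2)=2r$, and so the sizes of its two colour classes differ by at most $r$. By~\ref{p:large}, any family of vertex-disjoint spindles in $G$ has at most $2n/\ell=o(n)$ members. We find spindles by the breadth-first search argument behind the Moore bound.

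\begin{lemma}\label{lem:spindle}
Let $x>2(r+1)$. Every bipartite graph with at most $n$ vertices and minimum degree at least $x$ contains a spindle with at most $2+(r+2)\log n/\log\big(\frac x{r+1}-1\big)$ vertices.
\end{lemma}

\begin{proof}
Let $L_0,L_1,\dots$ be the levels of a breadth-first search tree. Suppose that for all $j<i$, every vertex of $L_{j+1}$ has at most $r+1$ neighbours in $L_j$. Then for $j<i$ every vertex of $L_j$ has at least $x-r-1$ neighbours in $L_{j+1}$, and so $n\ge|L_i|\ge(\frac x{r+1}-1)^i$. Hence for some $i\le\log n/\log(\frac x{r+1}-1)$ there is a vertex $w\in L_{i+1}$ with $r+2$ neighbours in $L_i$. Take the smallest subtree containing these $r+2$ vertices, and join $w$ to them. A tree with one additional vertex is planar, and the result is the required spindle.
\end{proof}

\subsection{Filling the layers}

\begin{lemma}\label{lem:fill}
There are edge-disjoint subgraphs $B_1,\dots,B_s$ of $G_0$ with the following properties.
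\begin{enumerate}[label={\rm(\alph*)}]
\item\label{f:cover} Each $B_i$ has at least $(1-\eps)n$ vertices, and its components are spindles with at most $(1+o(1))(r+2)\ell$ vertices.
\item\label{f:excess} For every $v\in V$, the \emph{excess} $x(v)=\sum_{i\colon v\in V(B_i)}(\deg_{B_i}(v)-2)$ is at most $\eps d/10+2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $0\le i<s$ and that $B_1,\dots,B_i$ have been chosen, each a vertex-disjoint union of spindles. Let $G_i$ be obtained from $G_0$ by deleting their edges, and set
\[
 D_i=(1-\eps)d-2i\ge\eps d\qquad\text{and}\qquad\Delta_i=\sum_{v\in V}|\deg_{G_i}(v)-D_i|\,.
\]
Call a vertex \emph{blocked} if its excess so far is larger than $\eps d/10$. The total excess is at most $2r\cdot s\cdot2n/\ell$, so only $o(n)$ vertices are blocked. We shall avoid them in $B_{i+1}$, which ensures~\ref{f:excess}. All $o(\cdot)$ terms in this proof are uniform in $i$.

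By~\ref{p:upper} we can apply Lemma~\ref{lem:reg} to $G_i$. We obtain a partition $V_0,\dots,V_k$ with $m:=|V_1|=\dots=|V_k|=\Omega(n)$. Call a pair $(V_a,V_b)$ with $1\le a<b\le k$ \emph{good} if it is $(\delta,p)$-regular and contains at least $2\delta pm^2$ edges. An edge outside the good pairs meets $V_0$, lies inside a class, lies in an irregular pair, or lies in a pair with fewer than $2\delta pm^2$ edges. By~\ref{p:upper} there are at most $5\delta dn$ such edges in total.

Give each good pair the weight $w_{ab}=e_{G_i}(V_a,V_b)/D_i$. The total weight is at least $n/2-\Delta_i/(2D_i)-5\delta n/\eps$. The pairs containing $V_a$ have total weight at most $m+\sum_{v\in V_a}|\deg_{G_i}(v)-D_i|/D_i$. We decrease the weights until this total is at most $(1-2\delta)m$ for each $a$. This costs at most $2\delta n+\Delta_i/D_i$, so afterwards
\begin{equation}\label{eq:weights}
 2\sum w_{ab}\ge n-\frac{3\Delta_i}{\eps d}-\frac{14\delta n}\eps\,.
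\end{equation}

We go through the good pairs in turn. In the pair $(V_a,V_b)$ we choose spindles one by one, on vertices which are neither blocked nor already used in $B_{i+1}$, until the spindles in this pair cover at least $2w_{ab}$ vertices. We claim that each of them can be chosen with at most $(1+o(1))(r+2)\ell$ vertices. Indeed, at any time there are $o(n)$ spindles, each with colour classes differing in size by at most $r$, and each pair exceeds its quota by $O(\ell)$ at most. So at most $(1-2\delta)m+o(n)$ vertices of any class are used or blocked. The available sets $X\subseteq V_a$ and $Y\subseteq V_b$ thus have size at least $\delta m$, and regularity gives $e_{G_i}(X,Y)\ge\delta p|X||Y|$. The bipartite graph between $X$ and $Y$ therefore has a subgraph of minimum degree $\Omega(d)$, and Lemma~\ref{lem:spindle} supplies the next spindle.

This defines $B_{i+1}$. By~\eqref{eq:weights}, the number $u_i$ of vertices it misses satisfies
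\begin{equation}\label{eq:missed}
 u_i\le\frac{3\Delta_i}{\eps d}+\frac{14\delta n}\eps\,.
\end{equation}
Since $\sum_{v\in V(B_{i+1})}|\deg_{B_{i+1}}(v)-2|=o(n)$, we get
\[
 \Delta_{i+1}\le\Delta_i+2u_i+o(n)\le\Big(1+\frac6{\eps d}\Big)\Delta_i+\frac{29\delta n}\eps\,.
\]
As $s\le d/2$, this and~\ref{p:deg} imply that $\Delta_i\le\ee^{3/\eps}\big(d^{2/3}n+15\delta dn/\eps\big)$ for all $i\le s$. Because $\delta$ is small in terms of $\eps$, it follows from~\eqref{eq:missed} that $u_i\le\eps n$ for all $i<s$. This proves~\ref{f:cover}.
\end{proof}

\subsection{Distributing the remaining edges}
Take $B_1,\dots,B_s$ from Lemma~\ref{lem:fill}. Let $g$ be the total number of spindles, so that the average excess is $\bar x=2rg/n$. We have $\bar x=o(d)$, and by Lemma~\ref{lem:fill}\ref{f:cover},
\[
 \frac{\bar x}2\ge\frac{rs(1-\eps)}{(1+o(1))(r+2)\ell}\ge(1-6\eps)\frac d{2\ell}\,.
\]
So~\eqref{eq:goal} follows once we show that $\theta(G)\le T:=\lceil(d-\bar x)/2\rceil+2$. Note that $T-s\ge\eps d/2$. For $s<i\le T$ let $B_i$ be the graph without vertices.

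Let $G'$ consist of the edges of $G$ which lie in no $B_i$, and let $b(v)$ be the number of graphs $B_i$ containing $v$. We claim that
\begin{equation}\label{eq:hall}
 e_{G'}(A)\le\sum_{v\in A}\big(T-b(v)\big)\qquad\text{for all }A\subseteq V\,.
\end{equation}
For $|A|\le n/d^3$ this holds by Lemma~\ref{lem:small}, since $T-b(v)\ge T-s\ge3$.

For larger sets, put $y(v)=(\deg_G(v)-d)-(x(v)-\bar x)$. We have $\deg_{G'}(v)=\deg_G(v)-2b(v)-x(v)$, $2T\ge d-\bar x+4$ and $R\subseteq G'$. Summing the degrees in $G'$ over $A$, we see that~\eqref{eq:hall} follows from
\begin{equation}\label{eq:hall2}
 \sum_{v\in A}y(v)-4|A|\le e_R(A,V\setminus A)\,.
\end{equation}
By Lemma~\ref{lem:fill}\ref{f:excess} we have $|x(v)-\bar x|\le\eps d/5$ for all $v$. So~\ref{p:cut} gives
\begin{equation}\label{eq:medium}
 \Big|\sum_{v\in S}y(v)\Big|\le e_R(S,V\setminus S)\qquad\text{whenever }n/d^3\le|S|\le n/2\,.
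\end{equation}
This proves~\eqref{eq:hall2} for $n/d^3\le|A|\le n/2$. If $|A|>n/2$, let $S=V\setminus A$. Since $\sum_{v\in V}y(v)=2e(G)-dn\le n$, the left-hand side of~\eqref{eq:hall2} is at most $-n-\sum_{v\in S}y(v)$. If $|S|\ge n/d^3$, we conclude by~\eqref{eq:medium}. Otherwise this quantity is negative, because $y(v)\ge-2d$ for all $v$. This proves~\eqref{eq:hall}.

By Lemma~\ref{lem:orient} we can orient $G'$ so that each vertex $v$ has out-degree at most $T-b(v)$. Assign the out-edges of $v$ to distinct indices $i\in[T]$ with $v\notin V(B_i)$. Among the edges assigned to $i$, every vertex has out-degree at most $1$, and the vertices of $B_i$ have out-degree $0$. So each component formed by these edges is either a tree with at most one vertex in $B_i$, or a unicyclic graph disjoint from $B_i$. Adding these edges to $B_i$ therefore gives a planar graph. The resulting $T$ layers cover $G$, which completes the proof of Theorem~\ref{thm:sparse}.\qed

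\section{Concluding remarks}\label{sec:concl}

\subsection{Outerplanar layers}
The continuity in Theorem~\ref{thm:main} depends on the class from which the layers are taken. Let $\theta_{\mathrm o}(G)$ be the \emph{outerthickness} of $G$, defined in the same way as $\theta(G)$ but with outerplanar layers. This parameter changes in steps, like the genus.

\begin{theorem}\label{thm:outer}
Fix $g\ge3$ and let $d=np$. Suppose that $d/n^{1/(g-1)}\to\infty$ and, if $g\ge4$, that $d=o(n^{1/(g-2)})$. Then whp
\[
 \theta_{\mathrm o}\big(G(n,p)\big)=(1+o(1))\,\frac{g-2}{g-1}\cdot\frac d2\,.
\]
\end{theorem}

\begin{proof}
Let $\rho=(g-1)/(g-2)$. A connected outerplanar graph with $v\ge2$ vertices, $e$ edges and no cycle shorter than $g$ satisfies
\begin{equation}\label{eq:outer}
 e-1\le\rho(v-2)\,.
\end{equation}
For a $2$-connected graph this is the face count $2e\ge v+g(e-v+1)$, and the general case follows by adding one block at a time. For $g\ge4$, the expected number of cycles of $G(n,p)$ shorter than $g$ is $O(d^{g-1})=o(dn)$. So whp we can destroy all of them by deleting $o(dn)$ edges. After that every outerplanar subgraph has at most $\rho n$ edges, which gives the lower bound.

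For the upper bound we may assume that $p\le n^{-1/4}$, by the colouring argument in Section~\ref{sec:main}. Let $H$ be an outerplanar graph on $n$ vertices with girth $g$, maximum degree at most $4$ and $\rho n-O(1)$ edges. For $g=3$ take the square of a path. For $g\ge4$ take a chain of $g$-cycles in which consecutive cycles share an edge and the shared edges are disjoint, and add $O(1)$ isolated vertices.

Set $\omega=(d/n^{1/(g-1)})^{1/2}$ and $p_0=p/\omega=\omega n^{-1/\rho}$. By~\ref{e:sub}, \ref{e:emb} and~\eqref{eq:outer}, every $p'\ge p_0$ satisfies
\[
 p'\sigma(H,p')\le\sum_{e\ge2}8(e+1)\,3456^e\,\omega^{1-e}=O(1/\omega)\,.
\]
Apply Lemma~\ref{lem:cover} with $H_k=H$ for all $k$, stopping as soon as $p_t\ge p$. Then $t\le(1+o(1))d/(2\rho)$, and the number of forests in~\eqref{eq:forests} is $o(d)$. Since forests are outerplanar, the theorem follows.
\end{proof}

Theorem~\ref{thm:outer} leaves open the windows $d=\Theta(n^{1/(g-1)})$ in which the steps occur.

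\subsection{The error term}
The term $d/\log n$ in Theorem~\ref{thm:main} corresponds to multiplying $p$ by a constant inside the logarithm. It would be interesting to know whether, for $p=n^{-\alpha}$ with fixed $\alpha\in(\frac13,1)$, the quantity $\big(\theta(G(n,p))-\alpha d/2\big)\log n/d$ converges in probability. Our bounds show only that it is whp bounded.

\subsection{Finding the layers}
Since the proof of Theorem~\ref{thm:main} generates the random graph together with its layers, it gives no efficient procedure for decomposing a given sample of $G(n,p)$. We do not know whether the bound of the theorem, with its error term, can be attained in polynomial time.

\end{document}
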